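\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Regularity of hidden Markov measures]{Regularity and the weak Gibbs
property of hidden Markov measures are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of characterizing the functions of finite Markov
chains whose conditional probabilities depend continuously on the past. We
prove that there is no effective characterization: no algorithm decides
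whether a hidden Markov measure with rational data is a $g$-measure, whether
it is quasilocal, or whether it is weak Gibbs. This holds for two-block
factors of independent sequences, and with the transition graph and the
observed function fixed in advance. It follows that the existence of a
saturated compensation function for a factor map between full shifts is
undecidable. The $g$-measure and weak Gibbs properties remain undecidable for
binary processes. We also give a single iterated function system of finite
type for which one cannot decide, from the probabilities, whether the
self-similar measure is weak Gibbs modulo one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when a function of a finite Markov chain
forgets its remote past.

Such a function is rarely a Markov chain itself. The case when it is one, of
some finite order, is well understood and can be recognized by linear algebra;
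see \cite{BJGMP,BP}. More often the process has infinite memory, and one asks
whether it is \emph{regular}, meaning that the law of the next symbol is a
positive, continuous function of the past. In ergodic theory the law of such a
process is called a $g$-measure. Harris \cite{Ha} proved regularity when all
transition probabilities of the hidden chain are positive.

When some transitions are forbidden, regularity can fail, even for a function
of two consecutive terms of an independent sequence \cite{LMV}. This is a
one-dimensional instance of the loss of the Gibbs property under
renormalization, studied in \cite{EFS}. Sufficient conditions for the output
to be regular or Gibbs have been found by Chazottes and Ugalde \cite{CU}, Yoo
\cite{Yo}, Verbitskiy \cite{Ve}, Piraino \cite{Pi}, and Berghout and
Verbitskiy \cite{BV}, among others. These works leave open the problem of
finding a condition on the chain and the function that is both necessary and
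sufficient.

The same problem arises for the less demanding \emph{weak Gibbs} property of
Yuri \cite{Yu}. This property is used in the multifractal analysis of
self-similar measures with overlaps, where it has been studied family by
family \cite{FO,OST}. It is also closely tied to the saturated compensation
functions of \cite{BT,Wa}. Shin \cite{Sh} showed that these need not exist,
and Yayama \cite{Ya} related their existence to the asymptotic additivity of
the logarithm of the number of preimages.

Our purpose is to show that these characterization problems have no effective
solution. From an instance of Post's correspondence problem we build a hidden
Markov measure that is regular if the instance has no solution, and is not
even weak Gibbs if it has one. In particular, any sufficient condition for
regularity that can be confirmed by a finite computation must miss some
regular processes.

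The starting point is the theorem of Blondel and Tsitsiklis \cite{BTs} that
boundedness of a matrix semigroup is undecidable. (For a related result on
comparing two labelled Markov chains, see \cite{CKMP}.) That theorem does not
apply directly. Forgetting the past asks for certain matrix products to tend
to zero, and to our knowledge it is open whether this is decidable. We get
around the difficulty by running the products alongside a Jordan block. The
linear growth of the block makes every bounded contribution negligible, but it
cannot hide exponential growth.

After fixing notation in Section \ref{sec:2}, we prove the main theorem in
Section \ref{sec:3} and deduce the result on compensation functions. Section
\ref{sec:4} reduces the alphabet to two letters, and Section \ref{sec:5}
treats self-similar measures. We do not settle the corresponding question for
Gibbs measures of H\"older potentials. Among the examples in Section
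\ref{sec:6}, we show that it is at least as hard as the open problem on matrix
products just mentioned.

\section{Notation and Definitions}\label{sec:2}

\subsection{Hidden Markov measures}

Let $\A$ be a finite alphabet, $\A^*$ the set of finite words over $\A$, and
$\sigma$ the shift on $\A^{\Z}$. For an invariant probability measure $\mu$ we
write $\mu[w]$ for the measure of a cylinder given by $w\in\A^*$. We put
$S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$.

The column vector of ones is $\one$, the square matrix of ones is $J$, and
$e_1,e_2,\dots$ are the standard column vectors. The $i$th coordinate of a
vector $x$ is $x(i)$, and $\rho$ denotes the spectral radius. For vectors and
matrices alike, $\|\cdot\|$ is the sum of the absolute values of the entries.
Given matrices $M_a$, $a\in\A$, we write $M_w=M_{w_1}\cdots M_{w_n}$.

A \emph{hidden Markov measure} is the law of $(f(X_n))_{n\in\Z}$, where $(X_n)$
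is a stationary, irreducible, aperiodic Markov chain with finitely many states
and $f$ labels the states by letters of $\A$.

We will specify such measures by matrices. Suppose the $M_a$ are non-negative
$N\times N$ matrices with
\begin{equation}\label{eq:sum}
\sum_{a\in\A}M_a=J/N.
\end{equation}
Take as states the pairs $(a,j)$ for which column $j$ of $M_a$ is non-zero.
Move from $(a,i)$ to $(b,j)$ with probability $M_b(i,j)$, and let $f(a,j)=a$.
By \eqref{eq:sum} every state leads to every state in two steps, and the
resulting hidden Markov measure is
\begin{equation}\label{eq:mu}
\mu[w]=\tfrac1N\,\one^TM_w\one .
\end{equation}

If the matrices are rational, then $\mu$ is also a two-block factor of a
uniform Bernoulli measure. Indeed, choose a positive integer $K$ such that all
$KNM_a$ have integer entries. For each pair $i,j$, split $\{1,\dots,K\}$ into
sets $L_a(i,j)$ of sizes $KNM_a(i,j)$. Let $(I_n,L_n)$ be independent and
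uniform on $\{1,\dots,N\}\times\{1,\dots,K\}$, and put
\begin{equation}\label{eq:code}
Y_n=a\quad\text{when}\quad L_n\in L_a(I_n,I_{n+1}).
\end{equation}
Summing over the values of the $I_n$ shows that $(Y_n)$ has law \eqref{eq:mu}.

\subsection{Regularity and Gibbs properties}

Let $\mu$ be invariant with full support in $\A^{\Z}$. For a letter $b$ and
words $w,w'$, set
\[
\mu(b\mid w)=\frac{\mu[wb]}{\mu[w]},\qquad
\mu(b\mid w,w')=\frac{\mu[wbw']}{\sum_{a\in\A}\mu[waw']}.
\]
Let $\var_n(\mu)$ be the supremum of $|\mu(b\mid w)-\mu(b\mid\tilde w)|$ over
all letters $b$ and all words $w,\tilde w$ with the same last $n$ letters.

\begin{definition}
The measure $\mu$ is \textbf{regular} if $\var_n(\mu)\to0$ and
$\inf_{b,w}\mu(b\mid w)>0$. It is \textbf{quasilocal} if
$\mu(\omega_0\mid\omega_{-n}\dots\omega_{-1},\,\omega_1\dots\omega_n)$
converges uniformly in $\omega\in\A^{\Z}$. It is \textbf{weak Gibbs} if there
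is a continuous function $\varphi$ on $\A^{\Z}$ with
\begin{equation}\label{eq:wg}
\sup_\omega\,\bigl|\log\mu[\omega_0\dots\omega_{n-1}]-S_n\varphi(\omega)\bigr|=o(n).
\end{equation}
It is \textbf{H\"older Gibbs} if this holds with $\varphi$ H\"older continuous
and with $O(1)$ in place of $o(n)$.
\end{definition}

Some authors define regularity by conditioning on the future, and take
$\varphi$ to depend only on the future. Our theorems cover both conventions.

For a non-empty word $w$ we write
\[
\chi_\mu(w)=\lim_{m\to\infty}\frac{\log\mu[w^m]}{m|w|}
\]
when the limit exists. For the measure \eqref{eq:mu}, Gelfand's formula gives
\begin{equation}\label{eq:chi}
\chi_\mu(w)=|w|^{-1}\log\rho(M_w).
\end{equation}

\begin{lemma}\label{lem:basic}
Every regular measure is weak Gibbs. If $\mu$ is weak Gibbs, then for all
non-empty words $z,u$,
\begin{equation}\label{eq:cont}
\lim_{n\to\infty}\chi_\mu(z^nu)=\chi_\mu(z).
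\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ is regular, the functions
$\varphi_n(\omega)=\log\mu(\omega_0\mid\omega_{-n}\dots\omega_{-1})$ converge
uniformly to a continuous function $\varphi$. Since
$\log\mu[\omega_0\dots\omega_{n-1}]=\sum_{i<n}\varphi_i(\sigma^i\omega)$, the
left side of \eqref{eq:wg} is at most
$\sum_{i<n}\sup|\varphi_i-\varphi|=o(n)$.

If \eqref{eq:wg} holds, then $\chi_\mu(w)$ is the average of $\varphi$ over the
periodic orbit given by $w$. The invariant measures on the orbits given by
$z^nu$ converge weakly to the one given by $z$, and \eqref{eq:cont} follows.
\end{proof}

\section{Undecidability for Two-Block Factors}\label{sec:3}

\subsection{The main theorem}

By an \emph{instance} we mean five pairs $(u_i,v_i)$ of words over $\{1,2\}$. A
\emph{solution} is a non-empty word $w=w_1\dots w_n$ over $\{1,\dots,5\}$ for
which the concatenations $u_w=u_{w_1}\cdots u_{w_n}$ and
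$v_w=v_{w_1}\cdots v_{w_n}$ are equal. Neary \cite{Ne} proved that no
algorithm decides whether an instance has a solution.

\begin{theorem}\label{thm:main}
Let $\A=\{0,\dots,19\}$. From an instance one can compute non-negative rational
$13\times13$ matrices $M_a$, $a\in\A$, satisfying \eqref{eq:sum}, whose zero
entries are in positions that do not depend on the instance. The measure $\mu$
in \eqref{eq:mu} has full support and the following properties.
\begin{enumerate}
\item If the instance has no solution, then $\mu$ and its time reversal are
regular, with $\var_n=O(1/n)$. Moreover, $\mu$ is quasilocal and weak Gibbs.
\item If the instance has a solution, then $\mu$ is not regular, not
quasilocal and not weak Gibbs.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
There is a labelled directed graph with at most $260$ vertices for which no
algorithm decides, given positive rational transition probabilities on its
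edges, whether the hidden Markov measure is regular. The set of transition
probabilities giving a regular measure is not even recursively enumerable.
Both statements also hold for quasilocality and for the weak Gibbs property.
\end{corollary}

\begin{proof}
The graph of the chain in Section \ref{sec:2} depends only on the positions of
the zero entries. The instances with a solution form a recursively enumerable
set that is not recursive, so its complement is not recursively enumerable.
\end{proof}

Two lemmas prepare the proof of the theorem.

\subsection{Matrices attached to an instance}

The first lemma is a fixed-dimensional form of the construction of Blondel and
Tsitsiklis \cite{BTs}; compare \cite{BC}. It uses Paterson's encoding of pairs
of words \cite{Pa} and Turakainen's passage to stochastic matrices \cite{Tu}.
We give the proof because we need the explicit bounds and the positivity. Put
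$\W=\{0,\dots,6\}$.

\begin{lemma}\label{lem:B}
From an instance one can compute rational $11\times11$ matrices $B_a$,
$a\in\W$, with $B_0=0$ and $B_1,\dots,B_6$ strictly positive, such that:
\begin{enumerate}
\item if there is no solution, then all row and column sums of $B_v$ are at
most $2$, for every $v\in\W^*$;
\item if there is a solution, then $\rho(B_z)>1$ for some $z\in\W^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\val(u)$ be the integer with base $3$ expansion $u$. This map is injective
on $\{1,2\}^*$. The matrices
\[
G_i=\begin{bmatrix}3^{|u_i|}&0&0\\0&3^{|v_i|}&0\\ \val(u_i)&\val(v_i)&1\end{bmatrix},
\qquad 1\le i\le5,
\]
satisfy $e_3^TG_w=(\val(u_w),\val(v_w),1)$. With $d=e_1-e_2$, define in
dimension $10$
\[
Z_i=(G_i\otimes G_i)\oplus(0),\quad
\xi=(e_3\otimes e_3)^T\oplus(1),\quad
\eta=(e_3\otimes e_3-2\,d\otimes d)\oplus(-1).
\]
Then $\xi\eta=0$, and $\xi Z_w\eta=1-2(\val(u_w)-\val(v_w))^2$ for non-empty
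$w$. So $\xi Z_w\eta>0$ exactly when $w$ is a solution.

Let $E$ be the $11\times10$ matrix formed by placing the row $-\one^T$ below
the identity, and let $F$ consist of the first ten rows of the $11\times11$
matrix $I-J/11$. Then $\one^TE=0$, $F\one=0$ and $FE=I$. Set
\[
P_i=J/11+\varepsilon EZ_iF,\qquad
\alpha=\one^T/11+\varepsilon\xi F,\qquad
\beta=\one+\varepsilon E\eta .
\]
Choose a rational $\varepsilon>0$ so small that all of these are strictly
positive and the entries of the matrix $\beta\alpha$ are at most $2/11$. The
$P_i$ are doubly stochastic, and $P_iE=\varepsilon EZ_i$. Since $\alpha\one=1$
and $\alpha E=\varepsilon\xi$, we obtain
\begin{equation}\label{eq:value}
\alpha P_w\beta=1+\varepsilon^{|w|+2}\,\xi Z_w\eta
\qquad\text{for all }w\in\{1,\dots,5\}^*.
\end{equation}

Put $B_0=0$, $B_i=P_i$ for $1\le i\le5$, and $B_6=\beta\alpha$. A product $B_v$
is zero, or is doubly stochastic, or has the form
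\[
\Bigl(\prod_{j=1}^{k-1}\alpha P_{w^{(j)}}\beta\Bigr)\,
P_{w^{(0)}}\,\beta\alpha\,P_{w^{(k)}}.
\]
If there is no solution, the scalar in front is at most $1$ by
\eqref{eq:value}, and the matrix following it has entries at most $2/11$. This
proves (1). If $w$ is a solution, take $z=w6$. Then
$\rho(B_z)=\alpha P_w\beta>1$.
\end{proof}

\subsection{Completion by sinks}

A letter whose matrix has rank one erases all memory of what came before it.
We call such a letter a \emph{sink}, adapting the term from \cite{HHT}, where
sinks are used to cut products of transition matrices into scalar blocks. The
next lemma says that any family of non-negative matrices can be completed to
one satisfying \eqref{eq:sum} by rescaling and adding sinks.

\begin{lemma}\label{lem:sink}
Given finitely many non-negative rational $N\times N$ matrices $A_a$, one can
compute a rational $t>0$, and strictly positive rational columns $c_j$ and rows
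$r_j$, such that
\[
\sum_a tA_a+\sum_{j=1}^Nc_jr_j=J/N.
\]
\end{lemma}

\begin{proof}
Choose $t$ so that $R=J/N-t\sum_aA_a$ is strictly positive. For small rational
$\delta>0$, both $Q=I+\delta J$ and $Q^{-1}R$ are strictly positive. Let the
$c_j$ be the columns of $Q$, and the $r_j$ the rows of $Q^{-1}R$.
\end{proof}

For a measure \eqref{eq:mu} of full support, introduce the probability vectors
\[
x(w)=\frac{\one^TM_w}{\|M_w\|},\qquad y(w)=\frac{M_w\one}{\|M_w\|}.
\]
From \eqref{eq:sum} and \eqref{eq:mu} we have
\begin{equation}\label{eq:filter}
\begin{gathered}
\mu(b\mid w)=x(w)M_b\one,\qquad \mu[bw]/\mu[w]=\one^TM_b\,y(w),\\
\mu(b\mid w,w')=N\,x(w)M_b\,y(w').
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=13$. With the matrices of Lemma \ref{lem:B}, put
\begin{equation}\label{eq:A}
A_a=U\oplus B_a\quad(a\in\W),\qquad
U=\begin{bmatrix}1&1\\0&1\end{bmatrix}.
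\end{equation}
Apply Lemma \ref{lem:sink}. Let $M_a=tA_a$ for $a\in\W$, and let
$M_{6+j}=c_jr_j$ for $1\le j\le13$, so that the letters $7,\dots,19$ are sinks.
The positions of the zero entries do not depend on the instance. Every $M_a$
has a positive $(1,1)$ entry, so $\mu$ has full support.

Suppose first that there is no solution. Let $w$ be any word and let $v$ be its
longest suffix in $\W^*$. Then $x(w)$ is proportional to $rA_v$, where
$r=\one^T$ if $v=w$, and $r=r_j$ if $v$ is preceded by the sink $6+j$. Write
$r=(r(1),r(2),r')$. By Lemma \ref{lem:B},
\[
rA_v=\bigl(r(1),\ r(2)+|v|\,r(1),\ r'B_v\bigr),\qquad \|r'B_v\|\le2\|r'\|.
\]
As $r$ ranges over finitely many strictly positive vectors, there is a constant
$C$, independent of $w$, with
\begin{equation}\label{eq:xest}
\|x(w)-e_2^T\|\le\frac{C}{|v|+1}\qquad\text{and}\qquad x(w)(2)\ge\frac1C .
\end{equation}
Let $w$ and $\tilde w$ have the same last $n$ letters. If one of these letters
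is a sink, then $x(w)=x(\tilde w)$. Otherwise \eqref{eq:xest} applies to both
words with $|v|\ge n$. In either case
\[
\|x(w)-x(\tilde w)\|\le 2C/n.
\]
By \eqref{eq:filter}, $\var_n(\mu)=O(1/n)$ and
$\mu(b\mid w)\ge e_2^TM_b\one/C>0$. Hence $\mu$ is regular, and it is weak
Gibbs by Lemma \ref{lem:basic}.

For a strictly positive column $c$, the vector $A_vc$ has first coordinate
$c(1)+|v|\,c(2)$, and its other coordinates are bounded uniformly in $v$. The
same argument, with prefixes in place of suffixes, therefore shows that
$y(w)(1)$ is bounded away from zero, and that $\|y(w)-y(\tilde w)\|=O(1/n)$
when $w$ and $\tilde w$ have the same first $n$ letters. Since
$\one^TM_be_1>0$, the time reversal is regular with the same rate. The last
formula in \eqref{eq:filter} now shows that $\mu$ is quasilocal.

Suppose next that there is a solution, and take $z\in\W^*$ with
$\gamma=\rho(B_z)>1$. Since $B_0=0$, formula \eqref{eq:chi} gives
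\begin{equation}\label{eq:jump}
\chi_\mu(z)=\log t+\frac{\log\gamma}{|z|},\qquad
\chi_\mu(z^n0)=\log t\quad\text{for every }n.
\end{equation}
Thus \eqref{eq:cont} fails, and $\mu$ is neither weak Gibbs nor regular.

It remains to rule out quasilocality. If $w'$ begins with the sink $7$, then
$y(w')=c_1/\|c_1\|$ is a fixed positive vector. As $M_0=tU\oplus0$, the
probability $\mu(0\mid w,w')$ then lies between two fixed positive multiples of
\[
m(w)=x(w)(1)+x(w)(2).
\]
Now $\|B_z^n\|\ge\gamma^n$, so $m(z^n)\le(2+n|z|)\gamma^{-n}\to0$, whereas
$m(0z^n)=1$. Consider a point whose past ends in $0z^n$, whose letter at the
origin is $0$, and whose future begins with $7$. For large $n$, its two-sided
conditional probabilities of orders $n|z|$ and $n|z|+1$ differ by at least a
fixed positive amount. So the convergence is not uniform.
\end{proof}

\subsection{Compensation functions}

Let $\Pi\colon X\to Y$ be a factor map between subshifts, and let $P_X,P_Y$
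denote topological pressure. A \emph{saturated compensation function} is a
function $g\circ\Pi$, with $g\in C(Y)$, such that
\begin{equation}\label{eq:comp}
P_X\bigl((g+\psi)\circ\Pi\bigr)=P_Y(\psi)\qquad\text{for all }\psi\in C(Y).
\end{equation}
The link with weak Gibbs measures is known \cite{Ya}. We include the short
argument that our case requires.

\begin{corollary}
No algorithm decides whether a two-block factor map between full shifts has a
saturated compensation function.
\end{corollary}

\begin{proof}
Let $\Pi$ be the code \eqref{eq:code} for the matrices of Theorem
\ref{thm:main}. It maps the full shift $X$ on $k=KN$ symbols onto $Y=\A^{\Z}$.
A word $w$ of length $n$ has $k^{n+1}\mu[w]$ preimages of length $n+1$, so for
$\psi\in C(Y)$,
\[
P_X(\psi\circ\Pi)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}
k^{n+1}\mu[w]\exp\Bigl(\sup_{[w]}S_n\psi\Bigr).
\]
If there is no solution, then \eqref{eq:wg} holds for some $\varphi$, and
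$g=-\varphi-\log k$ satisfies \eqref{eq:comp}.

Conversely, assume \eqref{eq:comp}. Let $O$ be the periodic orbit given by a
word $w$, take $\psi=-s\dist(\cdot,O)$, and let $s\to\infty$. By the
variational principle and the upper semicontinuity of entropy, the right side
of \eqref{eq:comp} tends to $0$ and the left side tends to the pressure of
$g\circ\Pi$ on $\Pi^{-1}(O)$. The preimage of the periodic point is the space
of paths of the integer matrix $k^{|w|}M_w$, so $\Pi^{-1}(O)$ has entropy
$\log k+\chi_\mu(w)$. Hence $\chi_\mu(w)$ is the average of $-g-\log k$ over
$O$. This implies \eqref{eq:cont}, so by \eqref{eq:jump} there is no solution.
\end{proof}

\section{Binary Processes}\label{sec:4}

The alphabet can be reduced to two letters by recording each letter as a run
of zeros.

\begin{theorem}\label{thm:binary}
There is a finite directed graph, with vertices labelled by $0$ and $1$, with
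the following property. From an instance one can compute positive rational
transition probabilities on its edges such that the hidden Markov measure $\nu$
has full support in $\{0,1\}^{\Z}$ and:
\begin{enumerate}
\item if there is no solution, then $\nu$ and its time reversal are regular,
with $\var_n=O(1/n)$;
\item if there is a solution, then $\nu$ is not weak Gibbs.
\end{enumerate}
In particular, regularity and the weak Gibbs property are undecidable for
binary hidden Markov measures.
\end{theorem}

\begin{proof}
Let $P$ and $f$ be the transition matrix and labelling of the chain behind the
measure $\mu$ of Theorem \ref{thm:main}. The new chain has states $(s,j)$ with
$0\le j\le f(s)$. It moves as follows.
\begin{itemize}
\item From $(s,0)$ it goes to $(s',f(s'))$ with probability $P(s,s')$.
\item From $(s,j)$, where $1\le j\le18$, it goes to $(s,j-1)$.
\item From $(s,19)$ it stays put or goes to $(s,18)$, each with probability
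$1/2$.
\end{itemize}
This chain is irreducible and aperiodic, and its graph does not depend on the
instance. Label $(s,j)$ by $1$ if $j=0$, and by $0$ otherwise.

Condition on seeing a $1$ at a given place, and let $(R_i)$ be the numbers of
zeros between consecutive ones. The chain induced on the states $(s,0)$ is the
original stationary chain. So $Y_i=\min(R_i,19)$ has law $\mu$, and where
$Y_i=19$ the excesses $R_i-19$ are independent geometric variables with
parameter $1/2$. In particular, $\nu$ has full support.

Suppose there is no solution. If a binary word $w$ ends in $0^{19}$, then
$\nu(1\mid w)=1/2$. Apart from the finitely many words $0^j$ with $j\le18$,
every other word has the form
\[
w=0^{i}\,1\,0^{a_1}1\cdots0^{a_k}1\,0^{j},\qquad k\ge0,\quad j\le18.
\]
Let $(p_a)$ be the law of $Y_{k+1}$ given $R_0\ge i$ and
$R_1=a_1,\dots,R_k=a_k$. Then
\begin{equation}\label{eq:hazard}
\nu(1\mid w)=\frac{p_j}{p_j+\dots+p_{19}} .
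\end{equation}
The vector $(p_a)$ is an average, over $b_0$, of the vectors
$\mu(\,\cdot\mid b_0b_1\dots b_k)$, where $b_l=\min(a_l,19)$ for $l\ge1$. Its
entries are therefore bounded away from zero, and \eqref{eq:hazard} is bounded
away from $0$ and $1$.

Now take two words with the same last $n\ge38$ letters, not ending in $0^{19}$.
They have the same value of $j$. If the common suffix contains $0^{19}1$, then
the two decoded words contain the sink $19$ followed by the same letters, and
the two vectors $(p_a)$ coincide. Otherwise the common suffix contains at least
$\lfloor n/19\rfloor$ ones. The decoded words then share their last
$\lfloor n/19\rfloor-1$ letters, and the two vectors differ by $O(1/n)$. Thus
$\nu$ is regular with $\var_n(\nu)=O(1/n)$. The time reversal of $\nu$ arises
from the time reversal of $\mu$ by the same coding, and the same argument
applies to it.

Suppose there is a solution. For $w\in\W^*$ write
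$\widehat w=0^{w_1}1\cdots0^{w_n}1$. Then $\nu[1\widehat w]=\nu[1]\mu[w]$, and
\[
\nu[1\widehat w^{\,m}]\le\nu[\widehat w^{\,m}]\le\nu[1\widehat w^{\,m-1}].
\]
Hence $\chi_\nu(\widehat w)=\chi_\mu(w)\,|w|/|\widehat w|$. For $w=z^n0$ we have
$\widehat w=\widehat z^{\,n}1$ and $|w|/|\widehat w|\to|z|/|\widehat z|$. By
\eqref{eq:jump}, condition \eqref{eq:cont} fails for $\nu$.
\end{proof}

\section{Self-Similar Measures of Finite Type}\label{sec:5}

\subsection{Measures with integer base and digits}

Let $b\ge2$ be an integer and $\mathcal D$ a finite set of integers. The maps
$x\mapsto(x+d)/b$, $d\in\mathcal D$, form an iterated function system of finite
type. The self-similar measure with probabilities $(p_d)$ is the law of
$\sum_{n\ge1}D_nb^{-n}$, where the $D_n$ are independent with law $(p_d)$. We
call it \emph{weak Gibbs modulo one} if the law of the base $b$ digits of the
fractional part of this sum is weak Gibbs.

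\begin{theorem}\label{thm:ss}
There are $b$ and $\mathcal D$ for which no algorithm decides, given positive
rational probabilities $(p_d)_{d\in\mathcal D}$, whether the self-similar
measure is weak Gibbs modulo one.
\end{theorem}

The new difficulty is that the matrices of different digits cannot be chosen
independently, because each probability appears in many of them. We space the
digits so that the prescribed matrices affect at most one column of any other
matrix. To produce the potential we use the following result.

\begin{proposition}[Cuneo \cite{Cu}]\label{prop:cuneo}
Let $f_n$ be continuous functions on a full shift $\Omega$, and suppose that
\[
\inf_{\psi\in C(\Omega)}\ \limsup_{n\to\infty}\frac1n\sup|f_n-S_n\psi|=0.
\]
Then $\sup|f_n-S_n\varphi|=o(n)$ for some $\varphi\in C(\Omega)$.
\end{proposition}

\subsection{The construction}

Let $N=13$ and let $A_a$, $a\in\W$, be as in \eqref{eq:A}. Put
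\[
H=2^{12}-1,\qquad h_1=0,\qquad h_2=H,\qquad h_j=2^{j-2}-1\quad(3\le j\le13).
\]
The non-zero differences $h_i-h_j$ are pairwise distinct. Let $b=24H$, and call
the seven numbers $k_a=3H(a+1)$, $a\in\W$, the \emph{special} digits. Choose a
rational $\tau>0$ such that all column sums of all $\tau A_a$ are at most
$1/2$. For $1\le i\le N$ and $0\le r<23H$, define
\[
p(i,r)=\begin{cases}
\theta\tau A_a(i,j)&\text{if $r=k_a-h_j$ for some $a,j$},\\
\theta&\text{otherwise},
\end{cases}
\]
where $\theta$ makes the total equal to $1$. For other integers $r$ put
$p(i,r)=0$. Give the digit $bh_i+r$ probability $p(i,r)$, and let $\mathcal D$
be the set of digits of positive probability. Neither $b$ nor $\mathcal D$
depends on the instance.

If $D_n=bh_{I_n}+R_n$, then
\[
\sum_{n\ge1}D_nb^{-n}=h_{I_1}+\sum_{n\ge1}Y_nb^{-n},\qquad
Y_n=R_n+h_{I_{n+1}}\in\{0,\dots,b-1\}.
\]
Almost surely the $Y_n$ are not eventually equal to $b-1$, so they are the
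digits of the fractional part. Their law is
\begin{equation}\label{eq:lambda}
\lambda[w]=\one^TT_wq,\qquad T_k(i,j)=p(i,k-h_j),\qquad q(i)=\sum_rp(i,r)>0 .
\end{equation}

\begin{lemma}\label{lem:T}
We have $T_{k_a}=\theta\tau A_a$. If $k$ is not special, then the first or the
second column of $T_k/\theta$ equals $\one$, and the columns different from
$\one$ have total sum at most $1/2$.
\end{lemma}

\begin{proof}
The first claim is the definition of $p$. Call the numbers $k_a-h_l$
\emph{marked}; they lie in $[2H,21H]$. If $k<H$ or $k\ge23H$, then no $k-h_j$
is marked, so each column of $T_k/\theta$ is $0$ or $\one$. The first column is
$\one$ when $k<H$, and the second is $\one$ when $k\ge23H$.

If $H\le k<23H$, then column $j$ is $\one$ unless $k-h_j$ is marked. Suppose
that $k-h_j=k_a-h_l$. Then $|k-k_a|\le H$, which determines $a$. As $k$ is not
special, $h_j-h_l=k-k_a$ is non-zero, which determines $j$. So there is at most
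one such column, and it is a column of $\tau A_a$.
\end{proof}

\begin{lemma}\label{lem:almost}
If the instance has no solution, then $\lambda$ has full support and there is a
constant $C$ such that, for all words $w,w'$,
\[
\bigl|\log\lambda[ww']-\log\lambda[w]-\log\lambda[w']\bigr|\le C+\log(|w'|+1).
\]
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the probability vectors proportional to $\one^TT_w$ and
$T_{w'}q$. The estimates below show, by induction on the length, that these
products are non-zero.

We begin with $x$. If $w$ is empty or ends in a digit that is not special, then
by Lemma \ref{lem:T} one of $x(1),x(2)$ is a largest coordinate of $x$. So
$x(1)+x(2)\ge1/N$. Multiplying on the right by $A_v$ does not decrease the sum
of the first two coordinates, and by Lemma \ref{lem:B} it leaves the sum of the
others at most $2$. Hence, for every $w$,
\begin{equation}\label{eq:xlow}
x(1)+x(2)\ge\frac1{2N+1}.
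\end{equation}

For $y$, we follow $\kappa=1/\min(y(1),y(2))$ as digits are added to the front
of $w'$. Adding a run of $\ell\ge1$ special digits replaces $y$ by a multiple of
$A_vy$, where $|v|=\ell$. The first two coordinates of $A_vy$ are at least
$y(2)$, and $\|A_vy\|\le\ell\,y(2)+2$. So $\kappa$ becomes at most
$\ell+2\kappa$.

Now add a digit $k$ that is not special. Let $m\ge1/\kappa$ be the sum of
$y(j)$ over the columns $j$ of $T_k/\theta$ that equal $\one$. Every coordinate
of $T_ky/\theta$ is at least $m$, and their sum is at most $Nm+1/2$. So
$\kappa$ becomes at most $N+\kappa/2$.

The two operations in succession therefore increase $\kappa$ by at most
$N+\ell/2$. It follows that $\kappa\le C'(|w'|+1)$ for all $w'$, with $C'$
constant. Together with \eqref{eq:xlow} this gives
\[
\frac1{(2N+1)\,C'(|w'|+1)}\le xy\le1.
\]
Finally, $\lambda[ww']/(\lambda[w]\lambda[w'])=xy/xq$, and
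$\min_iq(i)\le xq\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Suppose there is no solution, and put
$f_n(\omega)=\log\lambda[\omega_0\dots\omega_{n-1}]$ on the one-sided shift.
Fix $\ell$. For each $0\le i<\ell$, cut $\omega_0\dots\omega_{n-1}$ into an
initial piece of length $i$, blocks of length $\ell$, and a final piece shorter
than $\ell$. Apply Lemma \ref{lem:almost} while appending these pieces one at a
time, and average over $i$. The result is
\[
\sup\bigl|f_n-S_n(f_\ell/\ell)\bigr|\le n\,\frac{C+\log(\ell+1)}{\ell}+C_\ell,
\]
with $C_\ell$ independent of $n$. As $\ell$ is arbitrary, Proposition
\ref{prop:cuneo} shows that $\lambda$ is weak Gibbs.

Suppose there is a solution. Since $q$ is strictly positive, \eqref{eq:lambda}
gives $\chi_\lambda(w)=|w|^{-1}\log\rho(T_w)$. By Lemma \ref{lem:T}, the
identities \eqref{eq:jump} hold for $\lambda$, with $t=\theta\tau$ and each
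letter $a$ replaced by $k_a$. By Lemma \ref{lem:basic}, $\lambda$ is not weak
Gibbs.
\end{proof}

\section{Examples}\label{sec:6}

\subsection{A one-parameter family}

The effect of the Jordan block is already visible with $3\times3$ matrices.
Take $A_0=U\oplus(0)$ and $A_1=U\oplus(\gamma)$, where $\gamma>0$ is rational,
and complete them by Lemma \ref{lem:sink}. The proof of Theorem \ref{thm:main}
shows that the resulting measure is regular when $\gamma\le1$, and is not weak
Gibbs when $\gamma>1$. Thus the critical value $\gamma=1$ lies on the regular
side. None of these measures is H\"older Gibbs, since $\mu[0^n]=t^n(n+2)/3$ is
not comparable to an exponential.

\subsection{Measures without the Jordan block}

If $U$ is replaced by the $1\times1$ matrix $(1)$, the critical case changes
sides. Let $B_a$ be any finite family of non-negative rational matrices that
includes $B_0=0$, and let
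\[
\widehat\rho=\lim_{n\to\infty}\max_{|v|=n}\|B_v\|^{1/n}
=\inf_{n\ge1}\max_{|v|=n}\|B_v\|^{1/n}
\]
be its joint spectral radius. Complete the matrices $A_a=(1)\oplus B_a$ by
Lemma \ref{lem:sink}, and let $\mu$ be the resulting measure.

\begin{proposition}
The measure $\mu$ is H\"older Gibbs if and only if $\widehat\rho<1$.
\end{proposition}

\begin{proof}
Suppose $\widehat\rho<1$. Then $\|B_v\|\le C\vartheta^{|v|}$ for some
$\vartheta<1$. Arguing as for \eqref{eq:xest}, we find that $x(w)(1)$ is
bounded away from zero and that $\|x(w)-e_1^T\|=O(\vartheta^{|v|})$, where $v$
is the longest suffix of $w$ without sinks. So $\mu$ is regular and
$\var_n(\mu)$ decays exponentially. The potential in the proof of Lemma
\ref{lem:basic} is then H\"older continuous, and the errors there are summable.

Suppose $\widehat\rho\ge1$. For every $n$ there is a word $v$ of length $n$
with $\|B_v\|\ge1$. By \eqref{eq:filter},
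\[
\mu(0\mid v)=\frac{t}{1+\|B_v\|}\le\frac t2,\qquad\text{while}\qquad
\mu(0\mid0v)=t .
\]
So $\mu$ is not regular. Invariant Gibbs measures of H\"older potentials are
regular \cite{Bo}, and hence $\mu$ is not H\"older Gibbs.
\end{proof}

Adding the zero matrix to a family does not change its joint spectral radius.
An algorithm recognizing the H\"older Gibbs hidden Markov measures would
therefore decide whether $\widehat\rho<1$ for every finite family of
non-negative rational matrices. We do not know whether such an algorithm
exists.

\end{document}
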